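\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nx}{\mathbb{N}^{\times}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exel-Larsen crossed products and states]{Exel-Larsen crossed products of
compact abelian groups and extensions of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe and Raeburn used topological graphs of infinite rank to study the crossed
product of $C(\Gamma)$ by the power maps of a compact abelian group $\Gamma$. Here we
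give a short direct proof of their uniqueness theorem, based on the observation that
evaluation at an element of infinite order has only one extension to a state of the
crossed product. We then turn to their theorem on pure infiniteness and simplicity for
connected $\Gamma$. That theorem is false as stated, the dual of $\Q$ being a
counterexample. We show that its conclusion holds exactly when the torsion subgroup of
$\Gamma$ is dense, and the same states give a short proof.
\end{abstract}

\maketitle

\section{Introduction}

Exel's crossed product \cite{E} is built from an endomorphism of a $C^*$-algebra together
with a transfer operator, and Larsen \cite{L} has given a version for abelian semigroups.
Among her examples is the algebra $C(\Gamma)\rtimes_{\alpha,L}\nx$, in which a positive
integer $a$ acts on a compact abelian group $\Gamma$ by $g\mapsto g^a$, and the transfer
operator averages over $a$th roots. For the circle this is Cuntz's algebra
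$\mathcal{Q}_{\mathbb{N}}$ of \cite{C2}.

The two main general results of Brownlowe and Raeburn \cite{BR} concern these
algebras.\footnote{All statements and numbers quoted from \cite{BR} are those of the arXiv
version, which we have not compared with the journal version. The material on $2$-graphs in
\cite[\S5]{BR} is independent of these two results, and is not discussed here.} The first
\cite[Theorem~3.5]{BR} is a uniqueness theorem: when the torsion subgroup $\Tor\Gamma$ has
empty interior, a homomorphism which is injective on $C(\Gamma)$ is injective. The second
\cite[Theorem~3.8]{BR} asserts that if $\Gamma$ is also connected, then the crossed product
is purely infinite and simple. Their proofs realise the crossed product as the algebra of a
topological graph of infinite rank, and then appeal to Yamashita's uniqueness and pure
infiniteness theorems for such graphs \cite{Y}.

Here we argue directly from the defining relations. If $g\in\Gamma$ has infinite order,
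then two short calculations show that evaluation at $g$ extends uniquely to a state of the
crossed product. These extensions are therefore gauge invariant, and this forces them to be
jointly faithful. The uniqueness theorem, exactly as stated in \cite{BR}, then follows from
the Hahn-Banach theorem. The second theorem cannot be proved as stated, because for
$\Gamma=\widehat{\Q}$ the crossed product has a one-dimensional representation. We prove
its conclusion in every case where it is true, namely when $\Tor\Gamma$ is dense. Beyond
Larsen's construction, we use only textbook facts about $C^*$-algebras and compact groups.

Deducing uniqueness theorems from extensions of states is an established idea. It appears
in the work of Archbold and Spielberg \cite{AS}, and an abstract form was given by Nagy and
Reznikoff \cite{NR} and by Brown, Nagy and Reznikoff \cite[Theorem~3.3]{BNR}; the last step
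in our proof of Theorem~\ref{unique} is a case of their principle. Our
Lemma~\ref{compress} is a variant of Anderson's compression argument \cite{A}, and the
averaging in Proposition~\ref{faithful} goes back to Cuntz \cite{C1}. The closest direct
treatment we know is that of Cuntz and Vershik \cite[\S2]{CV}, who follow the method of
\cite{C2} to prove pure infiniteness and simplicity for a single surjective endomorphism
whose iterated kernels have dense union. They construct a second abelian subalgebra,
identify the core as a crossed product, compose two conditional expectations, and cut down
approximating sums by carefully chosen projections. None of these four steps is needed
below, and the remaining argument also covers power maps which are not surjective. Much
more general theorems have been obtained with heavier tools: by Kwa\'sniewski and
Szyma\'nski \cite{KS} using Fell bundles, and by Bruce and Li \cite{BL} using groupoids.
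What we offer is a short route to the theorems of \cite{BR}, and the correction.

In \S\ref{sec:ps} we rewrite the definition of the crossed product in terms of generators
and relations. Both theorems are proved in \S\ref{sec:main}. In \S\ref{sec:ex} we see what
they say about the examples in \cite{BR}; one solenoid turns out to be an exception.

\section{The product system and its representations}\label{sec:ps}

Throughout, $\Gamma$ is a compact abelian group with identity $e$, and $\nx$ is the
multiplicative semigroup of positive integers. For $a\in\nx$ we write $\omega_a(g)=g^a$,
$K_a=\ker\omega_a$ and $N_a=|K_a|$. Larsen's conditions are that, for all $a,b\in\nx$,
\begin{itemize}
\item[(G1)] the index of $\omega_a(\Gamma)$ in $\Gamma$ is finite;
\item[(G2)] $N_a<\infty$; and
\item[(G3)] $N_{ab}=N_aN_b$.
\end{itemize}
We assume them in this section. For $f\in C(\Gamma)$ put
\[
\alpha_a(f)(g)=f(g^a)\quad\text{and}\quad L_a(f)(g)=\frac{1}{N_a}\sum_{h^a=g}f(h),
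\]
where an empty sum is $0$. The Hilbert bimodule $M_a$ of \cite{L} is a copy
$\{q_a(f):f\in C(\Gamma)\}$ of $C(\Gamma)$; no completion is needed, because the module
norm is equivalent to the supremum norm. The inner products and the multiplication in the
product system $M=\bigsqcup_a M_a$ are
\[
\langle q_a(f),q_a(f')\rangle=L_a(\overline{f}f')\quad\text{and}\quad
q_a(f)q_b(f')=q_{ab}(f\alpha_a(f')),
\]
and the module actions are given by multiplication with $M_1=C(\Gamma)$. We write
$\phi_a$ for the left action on $M_a$.

A \emph{representation} of $M$ in a $C^*$-algebra is a family of linear maps $\psi_a$ on
$M_a$ such that $\psi_a(m)\psi_b(n)=\psi_{ab}(mn)$ and
$\psi_a(m)^*\psi_a(m')=\psi_1(\langle m,m'\rangle)$. It is \emph{Cuntz-Pimsner covariant}
if, whenever $\phi_a(f)$ is compact, the homomorphism
$\Theta_{m,m'}\mapsto\psi_a(m)\psi_a(m')^*$ takes $\phi_a(f)$ to $\psi_1(f)$. The crossed
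product
\[
B:=C(\Gamma)\rtimes_{\alpha,L}\nx
\]
is the $C^*$-algebra generated by a universal covariant representation $\{k_{M,a}\}$
\cite{F,L}. It has identity $k_{M,1}(1)$.

Characters of a closed subgroup extend to $\Gamma$, so we can fix a set
$X_a\subset\widehat{\Gamma}$ of $N_a$ characters whose restrictions are the characters of
$K_a$. Then
\begin{equation}\label{orth}
\sum_{\chi\in X_a}\overline{\chi(t)}=0\quad\text{for $t\in K_a\setminus\{e\}$.}
\end{equation}
The following presentation is of a familiar kind (compare \cite{EV} and \cite[\S2]{CV}).

\begin{lemma}\label{relations}
The algebra $B$ is the universal unital $C^*$-algebra generated by a unital homomorphic
image of $C(\Gamma)$ and elements $\{s_a:a\in\nx\}$ such that
\begin{itemize}
\item[(R1)] $s_1=1$ and $s_as_b=s_{ab}$;
\item[(R2)] $s_af=\alpha_a(f)s_a$ for $f\in C(\Gamma)$;
\item[(R3)] $s_a^*fs_a=L_a(f)$ for $f\in C(\Gamma)$; and
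\item[(R4)] $\sum_{\chi\in X_a}\chi s_as_a^*\overline{\chi}=1$.
\end{itemize}
In this presentation $k_{M,a}(q_a(f))=fs_a$.
\end{lemma}

\begin{proof}
If $\psi$ is a representation with $\psi_1$ unital, then $s_a:=\psi_a(q_a(1))$ satisfies
(R1--3), and $\psi_a(q_a(f))=fs_a$. Conversely, (R1--3) give
$(fs_a)(f's_b)=f\alpha_a(f')s_{ab}$ and $(fs_a)^*(f's_a)=L_a(\overline{f}f')$, so
$q_a(f)\mapsto fs_a$ is a representation. By \eqref{orth}, every $f'\in C(\Gamma)$ satisfies
\[
\sum_{\chi\in X_a}\chi(g)L_a(\overline{\chi}f')(g^a)
=\frac{1}{N_a}\sum_{t\in K_a}\sum_{\chi\in X_a}\overline{\chi(t)}f'(gt)=f'(g).
\]
Hence $\phi_a(f)=\sum_{\chi\in X_a}\Theta_{q_a(f\chi),q_a(\chi)}$ for every $f$, and
covariance is equivalent to (R4).
\end{proof}

We call a nonempty set $Z\subset\Gamma$ \emph{saturated} if $\omega_a^{-1}(Z)=Z$ for all
$a$. Examples are $\Gamma$, $\Tor\Gamma$ and (when it is nonempty)
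$\Gamma\setminus\Tor\Gamma$.

\begin{lemma}\label{reps}
If $Z$ is saturated, then there is a unital representation $\rho_Z$ of $B$ on $\ell^2(Z)$
such that
\[
(\rho_Z(f)\xi)(g)=f(g)\xi(g)\quad\text{and}\quad(\rho_Z(s_a)\xi)(g)=N_a^{-1/2}\xi(g^a).
\]
\end{lemma}

\begin{proof}
The second formula defines a contraction $S_a$, and its adjoint is given by
$(S_a^*\xi)(g)=N_a^{-1/2}\sum_{h^a=g}\xi(h)$. Relations (R2) and (R3) can be read off from
these formulas, and (R1) follows from (G3). Since
$(\chi S_aS_a^*\overline{\chi}\xi)(g)=N_a^{-1}\sum_{t\in K_a}\overline{\chi(t)}\xi(gt)$,
relation (R4) follows from \eqref{orth}.
\end{proof}

Taking $Z=\Gamma$ shows that $k_{M,1}$ is injective, so we may view $C(\Gamma)$ as a
subalgebra of $B$. We set $B_{a,b}:=\lsp\{fs_as_b^*f':f,f'\in C(\Gamma)\}$.

\begin{lemma}\label{span}
The subspaces $B_{a,b}$ span a dense subspace of $B$. The closures $F_a$ of the $B_{a,a}$
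are $C^*$-subalgebras, and $F_a\subset F_{ac}$ for all $a,c$.
\end{lemma}

\begin{proof}
Inserting the relation (R4) for $c$ between $s_a$ and $s_b^*$, and using (R1--2), gives
$B_{a,b}\subset B_{ac,bc}$. Relations (R2--3) give $B_{a,b}B_{b,c}\subset B_{a,c}$. Hence
$B_{a,b}B_{c,d}\subset B_{ac,bc}B_{bc,bd}\subset B_{ac,bd}$. Since $B_{a,b}^*=B_{b,a}$,
each $B_{a,a}$ is a $*$-algebra, and the span of all the $B_{a,b}$ is a $*$-algebra
containing the generators.
\end{proof}

The homomorphisms $z:\nx\to\T$ form a compact group, which is a product of one circle for
each prime. By Lemma~\ref{relations} it has a continuous \emph{gauge action} $\gamma$ on
$B$, with $\gamma_z(f)=f$ and $\gamma_z(s_a)=z(a)s_a$. The average
$E(x)=\int\gamma_z(x)\,dz$ is a faithful positive contraction which fixes each $B_{a,a}$
and annihilates $B_{a,b}$ for $a\neq b$. So its range lies in the $C^*$-subalgebra
$F:=\overline{\bigcup_aF_a}$.

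\section{Uniqueness and pure infiniteness}\label{sec:main}

Our first theorem is \cite[Theorem~3.5]{BR}.

\begin{thm}\label{unique}
Let $\Gamma$ be a compact abelian group for which \textup{(G1--3)} hold and
$\Int(\Tor\Gamma)=\emptyset$. Then every unital homomorphism $\pi$ from
$C(\Gamma)\rtimes_{\alpha,L}\nx$ to a $C^*$-algebra $D$ which is injective on $C(\Gamma)$
is injective.
\end{thm}

Until the theorem is proved we keep its hypotheses on $\Gamma$. We write $Z$ for the dense
set $\Gamma\setminus\Tor\Gamma$, and $\{\delta_g:g\in Z\}$ for the usual basis of
$\ell^2(Z)$. For $g\in Z$, the vector state
\[
\sigma_g(x):=\langle\rho_Z(x)\delta_g,\delta_g\rangle
\]
of $B$ extends evaluation at $g$. Everything rests on the next lemma.

\begin{lemma}\label{states}
Let $g\in Z$. If $\sigma$ is a state of $B$ with $\sigma(f)=f(g)$ for all
$f\in C(\Gamma)$, then $\sigma=\sigma_g$.
\end{lemma}

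\begin{proof}
Since $\sigma(|f-f(g)|^2)=0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{mult}
\sigma(fxf')=f(g)\sigma(x)f'(g)\quad\text{for $x\in B$ and $f,f'\in C(\Gamma)$.}
\end{equation}
So by Lemma~\ref{span} it is enough to show that the numbers $\sigma(s_as_b^*)$ do not
depend on $\sigma$. Applying $\sigma$ to (R4) gives $\sigma(s_as_a^*)=1/N_a$. If $a\neq b$,
then $g^a\neq g^b$, and there exists $f\in C(\Gamma)$ with $f(g^a)=1$ and $f(g^b)=0$. By
(R2),
\[
\alpha_a(f)s_as_b^*=s_afs_b^*=s_as_b^*\alpha_b(f),
\]
and applying $\sigma$ to both ends gives $\sigma(s_as_b^*)=0$.
\end{proof}

\begin{prop}\label{faithful}
If $x\in B$ and $\sigma_g(x^*x)=0$ for every $g\in Z$, then $x=0$.
\end{prop}

\begin{proof}
Since $\sigma_g(x^*x)=\|\rho_Z(x)\delta_g\|^2$, the set $J$ of all such $x$ is the ideal
$\ker\rho_Z$. Lemma~\ref{states} gives $\sigma_g\circ\gamma_z=\sigma_g$, so $J$ is gauge
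invariant, and $E(J)\subset J$. Since $Z$ is dense, $J\cap C(\Gamma)=\{0\}$.

Let $y\in J\cap F_a$. For $\chi,\chi'\in X_a$, the element $s_a^*\overline{\chi}y\chi's_a$
belongs to $J$, and to $C(\Gamma)$ by (R3), so it is $0$. Multiplying $y$ on both sides by
the sum in (R4) now gives $y=0$. Thus $\rho_Z$ is isometric on each $F_a$, and hence on
$F$. So for $x\in J$ we have $E(x^*x)\in J\cap F=\{0\}$, and $x=0$ because $E$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $g\in Z$. Since $\pi$ is injective on $C(\Gamma)$, the map $\pi(f)\mapsto f(g)$ is a
state of $\pi(C(\Gamma))$, and it extends to a state $\tau$ of $D$. Lemma~\ref{states}
gives $\tau\circ\pi=\sigma_g$. Thus if $\pi(x)=0$, then $\sigma_g(x^*x)=0$ for all
$g\in Z$, and $x=0$ by Proposition~\ref{faithful}.
\end{proof}

We now come to \cite[Theorem~3.8]{BR}, which claims that $B$ is purely infinite and simple
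for every connected $\Gamma$ satisfying (G2) and $\Int(\Tor\Gamma)=\emptyset$. We recall
from \cite[Theorem~24.25]{HR} that three conditions on a compact abelian group are
equivalent: $\Gamma$ is connected; every $\omega_a$ is surjective; and $\widehat{\Gamma}$
is torsion-free.

\begin{example}\label{counter}
Let $\Gamma$ be the dual of the discrete group $\Q$. It is connected, and every $\omega_a$
is an automorphism, being dual to multiplication by $a$ on $\Q$. So (G1--3) hold, and
$\Tor\Gamma=\{e\}$ has empty interior. But Lemma~\ref{reps}, applied to $\{e\}$, gives a
one-dimensional representation $f\mapsto f(e)$, $s_a\mapsto 1$ of the infinite-dimensional
algebra $B$. Hence $B$ is not simple.

The argument in \cite{BR} breaks down where it uses two meanings of $U^a$ for a
neighbourhood $U$ of $e$. Connectedness implies that for large $a$ the products of $a$
elements of $U$ exhaust $\Gamma$, whereas the argument needs $\omega_a(U)=\Gamma$. In this
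example the latter is impossible unless $U=\Gamma$.
\end{example}

The obstruction in this example is the only one.

\begin{thm}\label{pi}
Let $\Gamma$ be a connected compact abelian group for which \textup{(G2)} holds and
$\Int(\Tor\Gamma)=\emptyset$. Then \textup{(G1)} and \textup{(G3)} hold. If $\Tor\Gamma$ is
dense in $\Gamma$, then $C(\Gamma)\rtimes_{\alpha,L}\nx$ is purely infinite and simple;
otherwise it is not simple.
\end{thm}

We will use Cuntz's criterion: a unital $C^*$-algebra of dimension at least $2$ is purely
infinite and simple if for each nonzero $x$ there are $y,v$ with $yxv=1$
\cite[Theorem~V.5.5]{D}. The following lemma reduces the problem to one about functions
on $\Gamma$.

\begin{lemma}\label{compress}
Let $\Gamma$ be as in Theorem~\ref{unique}. For each nonzero $x\in B$ there is a nonzero
positive $u\in C(\Gamma)$ such that $ux^*xu\geq u^3$.
\end{lemma}

\begin{proof}
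By Proposition~\ref{faithful} there exists $g\in Z$ with $\sigma_g(x^*x)>0$. For each
positive $f\in C(\Gamma)$ with $f(g)=0$, let $\Omega_f$ be the weak$^*$ compact set of
states of $B$ which vanish at $x^*x+f$. A state lying in every $\Omega_f$ would vanish at
$x^*x$ and at every such $f$. It would then extend evaluation at $g$, and so be $\sigma_g$
by Lemma~\ref{states}, which is impossible. Since
$\Omega_{f+f'}\subset\Omega_f\cap\Omega_{f'}$, compactness implies that some $\Omega_f$ is
empty. For this $f$ the positive element $x^*x+f$ is invertible, so
$x^*x+f\geq\varepsilon 1$ for some $\varepsilon>0$. Then $u:=\max(\varepsilon-f,0)$
satisfies $u(g)=\varepsilon$ and $ux^*xu\geq u(\varepsilon-f)u=u^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pi}]
Each $\omega_a$ is surjective, which gives (G1). It therefore maps $K_{ab}$ onto $K_b$ with
kernel $K_a$, which gives (G3).

If $\Tor\Gamma$ is not dense, then some nonzero $f\in C(\Gamma)$ vanishes on it. This $f$
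lies in the kernel of the unital representation $\rho_{\Tor\Gamma}$, so $B$ is not simple.

Suppose that $\Tor\Gamma$ is dense. Let $x\in B$ be nonzero, take $u$ as in
Lemma~\ref{compress}, and let $U=\{h\in\Gamma:u(h)>0\}$. By density the open sets
$\{tU:t\in\Tor\Gamma\}$ cover $\Gamma$. Finitely many suffice, and the corresponding $t$
all lie in one $K_a$. Then $\Gamma=K_aU$, so $\omega_a(U)=\omega_a(\Gamma)=\Gamma$, and the
continuous function $L_a(u^3)$ is strictly positive. With $v:=us_a$, relation (R3) gives
\[
w:=v^*x^*xv\geq s_a^*u^3s_a=L_a(u^3).
\]
So $w$ is invertible, and $(w^{-1}v^*x^*)xv=1$. Finally, $\Gamma\neq\{e\}$ because
$\Tor\Gamma$ has empty interior, so $\dim B\geq 2$ and Cuntz's criterion applies.
\end{proof}

\begin{remark}\label{general}
The proof of non-simplicity did not use connectedness. On the other hand, (G3) says that
$\omega_a$ maps each $K_{ab}$ onto $K_b$, so that the compact set $\omega_a(\Gamma)$
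contains $\Tor\Gamma$; if $\Tor\Gamma$ is dense, then $\Gamma$ is therefore connected. So
for every $\Gamma$ as in Theorem~\ref{unique}, the crossed product is simple if and only if
$\Tor\Gamma$ is dense, and it is then purely infinite.
\end{remark}

\section{Examples}\label{sec:ex}

The hypotheses of Theorem~\ref{pi} are easily checked on the dual group, which we write
additively. Suppose that $\Gamma$ is connected and nontrivial, and put
$G=\widehat{\Gamma}$. If $\Tor\Gamma$ had an interior point, it would be an open subgroup,
and hence all of $\Gamma$. This cannot happen, because a nontrivial character maps $\Gamma$
onto $\T$. So $\Int(\Tor\Gamma)=\emptyset$.

The annihilator of $K_a$ is $aG$. Thus (G2) says that each $G/aG$ is finite, and
$\Tor\Gamma$ is dense if and only if $\bigcap_a aG=\{0\}$. Since $G$ is torsion-free, this
intersection is the largest divisible subgroup of $G$, and is a vector space over $\Q$. So
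\emph{$\Tor\Gamma$ is dense if and only if $G$ contains no copy of $\Q$}. (The same
condition on the additive group occurs in the results of \cite{BL} on ring
$C^*$-algebras.)

\subsection{Tori}
For $\Gamma=\T^l$ with $l\geq1$ we have $G=\Z^l$. So
$C(\T^l)\rtimes_{\alpha,L}\nx$ is purely infinite and simple, as stated in
\cite[Proposition~4.1]{BR}.

\subsection{Solenoids}
The solenoid $\Sigma_P=\varprojlim(\T,z\mapsto z^{p_n})$ of a sequence $P=(p_n)$ of primes
has dual $G=\bigcup_n(p_1\cdots p_n)^{-1}\Z\subset\Q$. The quotient $G/aG$ is an increasing
union of cyclic groups of order at most $a$, so it is finite. The group $G$ contains a copy
of $\Q$ only if $G=\Q$, and this happens exactly when every prime occurs infinitely often
in $P$. So Theorem~\ref{pi} gives the following corrected form of
\cite[Proposition~4.3]{BR}.

\begin{prop}
If some prime occurs only finitely often in $P$ (possibly not at all), then
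$C(\Sigma_P)\rtimes_{\alpha,L}\nx$ is purely infinite and simple. Otherwise
$\Sigma_P\cong\widehat{\Q}$, and the crossed product is not simple.
\end{prop}

\subsection{The $p$-adic integers and the integral ad\`eles}
In the groups $\Z_p$ and $\prod_p\Z_p$, multiplication by $a$ is injective and its range
has index at most $a$. So (G1--3) hold, and the torsion subgroup is a single point which is
not isolated. Theorem~\ref{unique} therefore applies to both groups, and by
Remark~\ref{general} neither crossed product is simple. This agrees with
\cite[\S4.3--4.4]{BR}.

\begin{thebibliography}{99}

\bibitem{A} J. Anderson, \emph{Extensions, restrictions, and representations of states on
$C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{249} (1979), 303--329.

\bibitem{AS} R.J. Archbold and J.S. Spielberg, \emph{Topologically free actions and ideals
in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994),
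119--124.

\bibitem{BNR} J.H. Brown, G. Nagy and S. Reznikoff, \emph{A generalized Cuntz-Krieger
uniqueness theorem for higher-rank graphs}, J. Funct. Anal. \textbf{266} (2014),
2590--2609; arXiv:1307.0793.

\bibitem{BR} N. Brownlowe and I. Raeburn, \emph{Two families of Exel-Larsen crossed
products}, J. Math. Anal. Appl. \textbf{398} (2013), 68--79; arXiv:1204.6431.

\bibitem{BL} C. Bruce and X. Li, \emph{Algebraic actions I. $C^*$-algebras and groupoids},
arXiv:2209.05823.

\bibitem{C1} J. Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math.
Phys. \textbf{57} (1977), 173--185.

\bibitem{C2} J. Cuntz, \emph{$C^*$-algebras associated with the $ax+b$-semigroup over
$\mathbb{N}$}, in: $K$-Theory and Noncommutative Geometry, Eur. Math. Soc., Z\"urich, 2008,
201--215.

\bibitem{CV} J. Cuntz and A. Vershik, \emph{$C^*$-algebras associated with endomorphisms
and polymorphisms of compact abelian groups}, Comm. Math. Phys. \textbf{321} (2013),
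157--179; arXiv:1202.5960.

\bibitem{D} K.R. Davidson, \emph{$C^*$-Algebras by Example}, Fields Inst. Monographs,
vol.~6, Amer. Math. Soc., Providence, 1996.

\bibitem{E} R. Exel, \emph{A new look at the crossed-product of a $C^*$-algebra by an
endomorphism}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1733--1750.

\bibitem{EV} R. Exel and A. Vershik, \emph{$C^*$-algebras of irreversible dynamical
systems}, Canad. J. Math. \textbf{58} (2006), 39--63.

\bibitem{F} N.J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J.
Math. \textbf{204} (2002), 335--375.

\bibitem{HR} E. Hewitt and K.A. Ross, \emph{Abstract Harmonic Analysis I}, second edition,
Springer, Berlin, 1979.

\bibitem{KS} B.K. Kwa\'sniewski and W. Szyma\'nski, \emph{Topological aperiodicity for
product systems over semigroups of Ore type}, J. Funct. Anal. \textbf{270} (2016),
3453--3504; arXiv:1312.7472.

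\bibitem{L} N.S. Larsen, \emph{Crossed products by abelian semigroups via transfer
operators}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1147--1164.

\bibitem{NR} G. Nagy and S. Reznikoff, \emph{Pseudo-diagonals and uniqueness theorems},
Proc. Amer. Math. Soc. \textbf{142} (2014), 263--275; arXiv:1308.6557.

\bibitem{Y} S. Yamashita, \emph{Cuntz's $ax+b$-semigroup $C^*$-algebra over $\mathbb{N}$
and product system $C^*$-algebras}, J. Ramanujan Math. Soc. \textbf{24} (2009), 299--322.

\end{thebibliography}

\end{document}
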